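\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\vp}{\varphi}
\newcommand{\Vg}{V_{\rm gen}}

\begin{document}

\centerline{\Large\bf Noetherian Pointed Hopf Algebras}
\vskip4pt
\centerline{\Large\bf with Generic Braiding}
\vskip15pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
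\centerline{Abstract}
\medskip
We give a triangular decomposition of an arbitrary $\ZZ$-graded pointed
Hopf algebra and show that it is compatible with the coradical filtration.
Applying it to the grading defined by the antipode, we show that the diagram
of a Noetherian pointed Hopf algebra with generic infinitesimal braiding is a
Nichols algebra of finite Cartan type. This proves, for generic braidings and
arbitrary groups, the conjecture of Brown and Stafford on the
Gelfand--Kirillov dimension of Noetherian pointed Hopf algebras.

\section{Introduction}

In \cite{BS}, Brown and Stafford conjectured that a Noetherian pointed Hopf
algebra $H$ has finite Gelfand--Kirillov dimension if and only if its group
$G$ of group-like elements is nilpotent-by-finite. Andruskiewitsch,
Heckenberger and Vendramin \cite{AHV} studied this problem through the graded
Hopf algebra $\gr H=R\#kG$ of the coradical filtration. They proved that a
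Noetherian Nichols algebra of diagonal type has finite Gelfand--Kirillov
dimension. To apply a result of this kind to $H$, one needs to know that
$\gr H$ is Noetherian. They single this out as a crucial obstacle and ask when
it holds \cite[Question 15]{AHV}. In the present paper we solve both problems
for generic braidings.

To state the result, let $V=\bigoplus_{g\in G}V_g$ be the degree one part of
$R$, and let $\theta$ be the operator on $V$ which acts on $V_g$ by $g$. We
call $H$ {\it generic} if no eigenvalue of $\theta$ is a root of unity. For a
diagonal braiding $(q_{ij})$ this means that no $q_{ii}$ is a root of unity.
We shall show that for a generic Noetherian $H$ the module $V$ is of finite
Cartan type, $\gr H$ is Noetherian, and
$$
R=\NB(V),\qquad \GK H=\GK kG+|\Delta_+|,
$$
where $\NB(V)$ is the Nichols algebra and $\Delta_+$ is the set of positive
roots (see Theorem \ref{main} and Corollary \ref{cor}). We make no assumption
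on $G$. We do not assume that $V$ is finite-dimensional or semisimple, nor
that $H$ is generated by group-like and skew-primitive elements. For an
arbitrary Noetherian pointed Hopf algebra we show that the antipode is locally
finite and that the generic part of $V$ is of finite Cartan type.

The conjecture without the genericity assumption is not settled here. It
contains the conjecture of Sierra and Walton \cite{SW} on enveloping algebras,
for which $\theta=1$. We also do not treat the part of the conjecture in
\cite{BS} which concerns the Dixmier--Moeglin equivalence.

In \cite{Ro}, \cite{AS} and \cite{AA}, quantum groups are characterized among
Hopf algebras with generic diagonal braiding under the hypothesis of finite
Gelfand--Kirillov dimension. Growth estimates pass from $H$ to $\gr H$, while
the ascending chain condition need not pass to an associated graded algebra.
We get around this by finding, inside $H$ itself, connected graded subalgebras
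$N$ over which $H$ is free and whose Hilbert series can be computed in
$\gr H$. For connected graded algebras, subquotients and factorizations of
this kind appear in \cite{GH}, \cite[Sect.~3]{AAH} and \cite{Ba}. The
gradings we need take both signs. Our last step, in which a new generator is
turned into a primitive element, is a variant of the argument for generation
in degree one in \cite{AS}.

The paper is arranged as follows. In Sect.~2 we fix the notation and list the
known results that we use. In Sect.~3 we attach a Hopf algebra $C$ and a
projector $\Pi$ to a $\ZZ$-graded pointed Hopf algebra. In Sect.~4 we prove
the triangular decomposition and deduce a growth condition which passes to
associated graded Hopf algebras. In Sect.~5 we examine this condition in rank
two. The last section contains the main theorem and its proof.

\section{Pointed Hopf algebras and Nichols algebras}

The field $k$ is algebraically closed of characteristic zero. Our reference
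for Hopf algebras is \cite{M}. Let $H$ be a pointed Hopf algebra with group
$G$, antipode $S$ and coradical filtration $\{H_n\}$. Since $S$ is bijective,
$H$ is left Noetherian if and only if it is right Noetherian. For $g\in G$ set
$$
P_g(H)=\{a\in H\mid \Delta(a)=a\ot1+g\ot a\}.
$$
We have
\begin{equation}
S^{-2}(a)=gag^{-1}\qquad(a\in P_g(H)).
\label{s2}
\end{equation}

Write $\gr H=R\#kG$. The {\it diagram} $R=\bigoplus_{n\geq0}R(n)$ is a
coradically graded Hopf algebra in the category of Yetter--Drinfeld modules
over $G$. Its {\it infinitesimal braiding} is $V=R(1)=\bigoplus_gV_g$, where
$V_g=P_g(H)/k(1-g)$ and $G$ acts by conjugation. The iterated coproduct gives
embeddings of Yetter--Drinfeld modules
\begin{equation}
R(n)\hookrightarrow V^{\ot n}.
\label{emb}
\end{equation}

For a Yetter--Drinfeld module $W$ over a group $\Gamma$, we denote its Nichols
algebra by $\NB(W)=T(W)/\II(W)$. We define an automorphism $\theta$ of $W$ by
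$\theta(w)=g\cdot w$ for $w\in W_g$. If $\Gamma\subset G$ and $W\subset V$,
the subalgebra of $R$ generated by $W$ is $\NB(W)$.

We say that $W$ is {\it of generic Cartan type} if it has a basis
$x_i\in W_{g_i}$ $(i\in I)$ such that the $g_i$ commute,
$g_i\cdot x_j=q_{ij}x_j$, no $q_{ii}$ is a root of unity, and
\begin{equation}
q_{ij}q_{ji}=q_{ii}^{a_{ij}},\qquad a_{ii}=2,\quad
a_{ij}\in\ZZ_{\leq0}\ \ (i\neq j).
\label{cartan}
\end{equation}
If moreover $I$ is finite and $(a_{ij})$ is a Cartan matrix of finite type, we
say that $W$ is {\it of finite Cartan type}, and write $\Delta_+$ for the set
of positive roots. We allow $I=\emptyset$.

\begin{pro}\label{known}
\begin{enumerate}
\item {\rm(\cite{Ra})} A pointed Hopf algebra is free over its Hopf
subalgebras. Hence these are Noetherian if it is.
\item {\rm(\cite{JZ}, \cite[Theorem 12]{AHV})} A Noetherian pointed Hopf
algebra is a finitely generated algebra.
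\item {\rm(\cite{SZ})} If $A=k\oplus\bigoplus_{m>0}A^m$ is a right Noetherian
graded algebra, then $\dim A^m<\infty$ for all $m$, and
$\limsup_m(\dim A^m)^{1/m}\leq1$.
\item {\rm(\cite{Z}, \cite[Theorem 18]{AHV})} If $R$ is finitely generated,
then $\GK H=\GK R+\GK kG$.
\end{enumerate}
\end{pro}

\begin{pro}\label{nichols}
Let $W$ be finite-dimensional and of generic Cartan type.
\begin{enumerate}
\item {\rm(\cite[Corollary 33]{AHV})} If $\NB(W)$ is Noetherian, then
$\GK\NB(W)<\infty$.
\item {\rm(\cite{Ro}, \cite{AA})} We have $\GK\NB(W)<\infty$ if and only if
$W$ is of finite Cartan type. In this case $\GK\NB(W)=|\Delta_+|$.
\item {\rm(\cite{LS}, \cite{AS})} If $W$ is of finite Cartan type, then
$\NB(W)$ is an iterated Ore extension of $k$ in $\ZZ^I$-homogeneous
generators.
\end{enumerate}
\end{pro}

Statement (iii) is the Levendorskii--Soibelman commutation rule for the root
vectors of $U_q^+(\mathfrak g)$, twisted by a bicharacter.

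The next lemma is a form of the well-known relation between defining relations
and the full twist (cf.\ \cite{F}).

\begin{lem}\label{twist}
Let $\II_{<n}$ be the ideal of $T(W)$ generated by the elements of $\II(W)$ of
length less than $n$. If $r\in\II(W)$ has length $n$ and degree
$\gamma\in\Gamma$, then
$$
\gamma\cdot r\equiv\theta^{\ot n}(r)\pmod{\II_{<n}}.
$$
In particular, $\NB(W)=T(W)$ if $\gamma-\theta^{\ot n}$ is injective on
$(W^{\ot n})_\gamma$ for all $n\geq2$ and all $\gamma$.
\end{lem}

\pf The ideal $\II_{<n}$ is a Hopf ideal. In the Hopf algebra
$J=(T(W)/\II_{<n})\#k\Gamma$ the class of $r$ lies in $P_\gamma(J)$. By
(\ref{s2}), the algebra automorphism $S^{-2}$ of $J$ acts on $W$ by $\theta$
and on the class of $r$ by $\gamma$. The last assertion follows by induction
on $n$. \qed

\begin{lem}\label{embed}
Let $\Gamma\subset G$ be a subgroup. Let $W_g\subset P_g(H)$ $(g\in\Gamma)$ be
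subspaces with $W_g\cap kG=0$ and $hW_gh^{-1}=W_{hgh^{-1}}$ for $h\in\Gamma$,
and set $W=\bigoplus_gW_g$. If the natural Hopf algebra map
$T(W)\#k\Gamma\to H$ kills $\II(W)$, then it induces an embedding
$\NB(W)\#k\Gamma\hookrightarrow H$. If in addition $H$ is Noetherian, then so
is $\NB(W)$.
\end{lem}

\pf The induced map is injective on $k\Gamma\oplus Wk\Gamma$, which is the
first term of the coradical filtration. Hence it is injective by
\cite[Theorem 5.3.1]{M}. The last assertion follows from Proposition
\ref{known}(i), since $\NB(W)\#k\Gamma$ is free over $\NB(W)$ on both sides.
\qed

\section{The Hopf algebra $C$ and the projector $\Pi$}

In Sects.~3--5, $J=\bigoplus_{m\in\ZZ}J^m$ denotes a pointed Hopf algebra with
group $G$, whose structure maps preserve the grading and which satisfies
$G\subset J^0$. We simply call $J$ a {\it graded pointed Hopf algebra}. The
spaces $J^m$ may be infinite-dimensional.

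An {\it admissible filtration} of $J$ is an exhaustive increasing filtration
$\{F_n\}_{n\geq0}$ by graded subspaces such that
$$
F_0=kG,\qquad F_aF_b\subset F_{a+b},\qquad
\Delta(F_n)\subset\sum_{a+b=n}F_a\ot F_b .
$$
The coradical filtration is admissible. For any admissible $F$, the bialgebra
$\gr_FJ$ with the $\ZZ$-grading induced from $J$ is again a graded pointed
Hopf algebra.

We fix an admissible filtration $F$. We give subspaces of $J$ the induced
filtration, and tensor products the tensor product filtration. For subspaces
$X,Y\subset J$, the filtration of $X\ot Y$ is the one induced from $J\ot J$.

Let $p_m:J\to J^m$ be the projection. We define graded subalgebras of $J$ by
\begin{align*}
K&=\{h\in J\mid \Delta(h)\in J\ot J^{\geq0}\},\\
L&=\{h\in J\mid \Delta(h)\in J^{\leq0}\ot J\},\\
N&=\{h\in J\mid \Delta(h)-h\ot1\in J\ot J^{>0}\},
\end{align*}
and $C=K\cap L$. We write $N(J)$, $L(J)$, etc.\ when necessary. Applying the
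counit, we get
$$
K\subset J^{\geq0},\qquad L\subset J^{\leq0},\qquad
N=k\oplus\bigoplus_{m>0}N^m .
$$
For $h\in J^0$ the conditions defining $K$ and $L$ coincide. Thus
$C=K^0=L^0$.

\begin{pro}\label{C}
\begin{enumerate}
\item The algebra $C$ is a pointed Hopf algebra with group $G$ and coproduct
$\Delta_0=(p_0\ot p_0)\Delta$. Its antipode $S_0$ preserves the filtration.
\item The map $\rho=(\id\ot p_0)\Delta$ makes $K$ a right $C$-comodule
algebra. The map $\lambda=(p_0\ot\id)\Delta$ makes $L$ a left $C$-comodule
algebra. Both maps restrict to $\Delta_0$ on $C$.
\end{enumerate}
\end{pro}

\pf Let $h\in K$, and let $(m_1,m_2,m_3)$ be the degree of a non-zero
component of $(\Delta\ot\id)\Delta(h)$. By coassociativity, $m_3\geq0$ and
$m_2+m_3\geq0$. The first inequality gives $\Delta(K)\subset J\ot K$, and
hence $\rho(K)\subset J\ot C$. The second, taken with $m_3=0$, gives
$\rho(K)\subset K\ot J$. Thus $\rho(K)\subset K\ot C$.

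The map $\rho$ is multiplicative, because $p_0$ is multiplicative on
$J^{\geq0}$. It is counital and restricts to $\Delta_0$ on $C$. Both
$(\rho\ot\id)\rho(h)$ and $(\id\ot\Delta_0)\rho(h)$ are the sum of the
components with $m_2=m_3=0$. Therefore $C$ is a bialgebra and $K$ is a right
$C$-comodule algebra. The case of $L$ is symmetric.

The spaces $C\cap F_n$ form a bialgebra filtration of $C$ with
$C\cap F_0=kG$. So $C$ is pointed with group $G$. Let $s:C\to kG$ be a linear
map with $s(g)=g^{-1}$ for $g\in G$. In the convolution algebra of $C$ the
element $u=\varepsilon-s*\id$ preserves the filtration and vanishes on $kG$.
Hence $u^{*(n+1)}$ vanishes on $C\cap F_n$, and
$S_0=\sum_{n\geq0}u^{*n}*s$ is a left inverse of $\id$ which preserves the
filtration. A right inverse is obtained in the same way. \qed

Note that $C$ is a subalgebra of $J$, but need not be a subcoalgebra. Writing
$\rho(h)=h_{(0)}\ot h_{(1)}$, we define
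\begin{equation}
\Pi:K\to K,\qquad \Pi(h)=h_{(0)}S_0(h_{(1)}).
\label{pi}
\end{equation}

\begin{pro}\label{proj}
The map $\Pi$ preserves the grading and the filtration, and satisfies the
following.
\begin{enumerate}
\item $\Pi$ is a projector of $K$ onto $N$.
\item $\Pi(hc)=\varepsilon(c)\Pi(h)$ for $h\in K$, $c\in C$.
\item $\Pi(h_{(0)})h_{(1)}=h$ for $h\in K$.
\end{enumerate}
\end{pro}

\pf The first assertion follows from Proposition \ref{C} and
$C\subset J^0$. We have $N=\{h\in K\mid\rho(h)=h\ot1\}$, so $\Pi$ is the
identity on $N$. Moreover,
$$
\rho(\Pi(h))=h_{(0)}S_0(h_{(3)})\ot h_{(1)}S_0(h_{(2)})=\Pi(h)\ot1,
$$
which gives (i). Statements (ii) and (iii) follow from the antipode axioms in
$C$. \qed

\noindent{\sl Remark.} The map $\Pi$ is the projector of the fundamental
theorem of Hopf modules \cite[1.9.4]{M}. The analogous identities for modules
over $q$-boson algebras are those of the extremal projector
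\cite{K}, \cite{N}. We use the resulting decomposition of such modules in
Sect.~5.

\section{Triangular decomposition}

\begin{thm}\label{tri}
Let $J$ be a graded pointed Hopf algebra.
\begin{enumerate}
\item The multiplication $N\ot L\to J$ is bijective.
\item For any admissible filtration $F$ we have $\gr_FN(J)=N(\gr_FJ)$.
\end{enumerate}
\end{thm}

\pf For $m\geq-1$ set
$$
J\langle m\rangle=\{h\in J\mid\Delta(h)\in J^{\leq m}\ot J\}.
$$
These spaces exhaust $J$, and $J\langle-1\rangle=0$ by the counit axiom. Fix
$m\geq0$. The restriction $D$ of $(p_m\ot\id)\Delta$ to $J\langle m\rangle$
has kernel $J\langle m-1\rangle$.

Let $h\in J\langle m\rangle$. A non-zero component of
$(\Delta\ot\id)\Delta(h)$ has degree $(m_1,m_2,m_3)$ with $m_1\leq m$ and
$m_1+m_2\leq m$. If $m_1+m_2=m$, then $m_2\geq0$. If $m_1=m$, then
$m_2\leq0$. Hence $D(h)\in K^m\ot L$. Taking the components with $m_1=m$ and
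$m_2=0$, we obtain
\begin{equation}
(\rho\ot\id)D(h)=(\id\ot\lambda)D(h).
\label{cotensor}
\end{equation}
We define $T=(\Pi\ot\id)D:J\langle m\rangle\to N^m\ot L$.

For $y\in N^m$, the element $\Delta(y)-y\ot1$ lies in $J^{<m}\ot J$. So for
$x\in L$ we have $yx\in J\langle m\rangle$ and
\begin{equation}
D(yx)=(y\ot1)\lambda(x).
\label{dyx}
\end{equation}
By Proposition \ref{proj}(i) and (ii), this gives $T(yx)=y\ot x$.

Conversely, write $D(h)=\sum y\ot x$ with $y\in K^m$, $x\in L$. By
(\ref{dyx}), (\ref{cotensor}) and Proposition \ref{proj}(iii),
$$
D\Bigl(\sum\Pi(y)x\Bigr)=\sum(\Pi(y)\ot1)\lambda(x)
=\sum\Pi(y_{(0)})y_{(1)}\ot x=D(h).
$$
Therefore
\begin{equation}
h-\sum\Pi(y)x\in J\langle m-1\rangle.
\label{step}
\end{equation}
Thus the multiplication $N^m\ot L\to J\langle m\rangle/J\langle m-1\rangle$
is bijective, with inverse induced by $T$. This proves (i).

The map $T$ preserves the filtration. So (\ref{step}) and induction on $m$
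give
$$
F_n=\sum_{a+b=n}(N\cap F_a)(L\cap F_b).
$$
Hence the multiplication $\gr_FN\ot\gr_FL\to\gr_FJ$ is surjective. Passing to
leading terms in the definitions, we get $\gr_FN\subset N(\gr_FJ)$ and
$\gr_FL\subset L(\gr_FJ)$. By (i) applied to $\gr_FJ$, both inclusions are
equalities. \qed

\begin{ex}\rm
Let $J=U_q(\mathfrak{sl}_2)$, with $q$ not a root of unity,
$\Delta(e)=e\ot1+t\ot e$, $\Delta(f)=f\ot t^{-1}+1\ot f$ and
$\deg e=-\deg f=1$. Then $N=k[e]$, $C=k[t^{\pm1}]$, and $L$ is generated by
$f$ and $t^{\pm1}$.
\end{ex}

\begin{df}\rm
A graded pointed Hopf algebra $J$ is {\it tame} if $\dim N(J)^m<\infty$ for
all $m$ and $\limsup_m(\dim N(J)^m)^{1/m}\leq1$.
\end{df}

\begin{pro}\label{tame}
\begin{enumerate}
\item If $J$ is Noetherian, then $J$ is tame.
\item If $J$ is tame, then so is every graded Hopf subalgebra of $J$, and so
is $\gr_FJ$ for every admissible filtration $F$.
\item If $J$ is tame and a subspace $E\subset N(J)^m$, $m>0$, generates a
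subalgebra isomorphic to $T(E)$, then $\dim E\leq1$.
\end{enumerate}
\end{pro}

\pf By Theorem \ref{tri}(i), a right ideal $I$ of $N$ satisfies
$IJ\cap N=I$. So $N$ is right Noetherian if $J$ is, and (i) follows from
Proposition \ref{known}(iii).

For a graded Hopf subalgebra $J'$ we have $N(J')\subset N(J)$. Together with
Theorem \ref{tri}(ii), this gives (ii). In (iii) we have
$\dim N(J)^{nm}\geq(\dim E)^n$ for all $n$. \qed

\section{Tame Hopf algebras of rank two}

\begin{thm}\label{rank2}
Let $J$ be a tame graded pointed Hopf algebra, and let $g_1,g_2\in G$ commute.
Let $x_1\in P_{g_1}(J)$ and $x_2\in P_{g_2}(J)$ be homogeneous and linearly
independent modulo $kG$, with $g_ix_jg_i^{-1}=q_{ij}x_j$. If $\deg x_1>0$ and
$q_{11}$ is not a root of unity, then
$$
q_{12}q_{21}=q_{11}^{-n}\qquad\hbox{for some integer }n\geq0.
$$
\end{thm}

There is no assumption on $q_{22}$ or on the sign of $\deg x_2$.

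For the proof we need a lemma on the Nichols algebra $B$ of the diagonal
braiding $(q_{ij})_{i,j=1,2}$. Set $q=q_{11}$ and $\mu=q_{12}q_{21}$. Let
$B_{a,b}$ be the component of degree $a$ in $x_1$ and $b$ in $x_2$, and let
$\underline\Delta$ be the braided coproduct. Let $E_a$ be the space of all
$r\in B_{a,2}$ such that
\begin{equation}
\underline\Delta(r)-r\ot1-1\ot r\in\bigoplus_{2i>aj}B\ot B_{i,j}.
\label{ea}
\end{equation}

\begin{lem}\label{mult}
Suppose that $q$ is not a root of unity and that $q^n\mu\neq1$ for all
$n\geq0$. Then $\dim E_a\geq2$ for infinitely many $a$.
\end{lem}

\pf Under these assumptions $x_1^i\neq0$ for all $i$, and the elements
$({\rm ad}_c\,x_1)^n(x_2)\,x_1^l$ are linearly independent. (They are non-zero
for $l=0$ by \cite{Ro}, \cite[Lemma 2.2]{AAH}, and are then killed by the
right skew derivation dual to $x_1$, which separates the powers $x_1^l$.) Thus
the defining ideal $\II$ has no non-zero component of degree $(i,0)$ or
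$(i,1)$, and $\dim B_{i,1}=i+1$.

By Lemma \ref{twist}, $\II$ needs generators of degree $(a,2)$ only if
$$
q^{a^2-a}\mu^{2a}q_{22}^2=1.
$$
Choose a homomorphism $v:k^\times\to\mathbf Q$ with $v(q)\neq0$. Applying $v$,
we see that this equation has at most two solutions $a$. So
$\bigoplus_a\II_{a,2}$ is a finitely generated $k[x_1]$-bimodule, and
\begin{equation}
\dim B_{a,2}=\binom{a+2}{2}-O(a).
\label{dimb}
\end{equation}

Let $\partial$ be the operator on $B$ such that $x_1\ot\partial(r)$ is the
component of $\underline\Delta(r)$ in $B_{1,0}\ot B$. It is locally nilpotent
and satisfies $\partial(x_1r)=r+qx_1\partial(r)$. The decomposition of modules
over the $q$-boson algebra (\cite[Sect.~3]{K}; see \cite{N} for higher rank)
gives
$$
B=\bigoplus_{l\geq0}x_1^l\ker\partial\cong k[x_1]\ot\ker\partial .
$$
In rank one it only uses that $q$ is not a root of unity. Set
$Z_i=B_{i,1}\cap\ker\partial$ and $M_a=B_{a,2}\cap\ker\partial$. Then
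\begin{equation}
\dim Z_i=1,\qquad \sum_{a\leq A}\dim M_a=\dim B_{A,2}.
\label{dimm}
\end{equation}

Let $r\in M_a$. By coassociativity,
$(\partial\ot\id)\underline\Delta(r)=\underline\Delta(\partial r)=0$, so
$\underline\Delta(r)\in\ker\partial\ot B$. In particular, the components of
$\underline\Delta(r)$ in $B_{l,0}\ot B_{a-l,2}$ vanish for $l>0$.

Let $\delta_i(r)$ be the component of $\underline\Delta(r)$ in
$B_{a-i,1}\ot B_{i,1}$, and set $\delta_{-1}=0$. By coassociativity again,
$(\id\ot\partial)\delta_i(r)$ is obtained from $\delta_{i-1}(r)$ by applying a
linear map to the first factor. Hence
$$
\delta_{i-1}(r)=0\quad\Longrightarrow\quad\delta_i(r)\in Z_{a-i}\ot Z_i .
$$
The last space has dimension one. So each of the successive conditions
$\delta_i(r)=0$, $0\leq i\leq a/2$, lowers the dimension by at most one. An
element of $M_a$ satisfying all of them satisfies (\ref{ea}). Therefore
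$\dim E_a\geq\dim M_a-a/2-1$. By (\ref{dimb}) and (\ref{dimm}),
$$
\sum_{a\leq A}\dim E_a\geq\frac{A^2}{4}-O(A),
$$
and the lemma follows. \qed

\noindent{\sl Proof of Theorem \ref{rank2}.}\
Suppose that $q^n\mu\neq1$ for all $n\geq0$. Let
$\Gamma=\langle g_1,g_2\rangle$. In the graded Hopf algebra of the coradical
filtration of $J$, the group $\Gamma$ and the classes of $x_1,x_2$ generate
$J'=B\#k\Gamma$. By Proposition \ref{tame}(ii), $J'$ is tame.

By Lemma \ref{mult} we can choose $a>0$ with $\dim E_a\geq2$, so large that
\begin{equation}
a\deg x_1+2\deg x_2>0
\label{large}
\end{equation}
and that $Q=q^{a^2}\mu^{2a}q_{22}^4$ is not a root of unity. The latter is
possible because $v(Q)$ is a polynomial of degree two in $a$. The element
$\gamma=g_1^ag_2^2$ acts on $E_a$ by the scalar $Q$.

First, let us show that $E_a$ generates a free algebra. Give $J'$ a second
grading, in which $x_1$ has degree $2$ and $x_2$ has degree $-a$. Let $C'$ be
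the Hopf algebra of Proposition \ref{C} for this grading. By (\ref{ea}) we
have $E_a\subset C'$ and
$$
\Delta_0(r)=r\ot1+\gamma\ot r\qquad(r\in E_a).
$$
On $E_a^{\ot n}$ the element $\gamma^n$ acts by $Q^{n^2}$, and
$\theta^{\ot n}$ acts by $Q^n$. So $\NB(E_a)=T(E_a)$ by Lemma \ref{twist}. By
Lemma \ref{embed}, $T(E_a)$ embeds in $C'$, which is a subalgebra of $J'$.

Next, return to the original grading. By (\ref{large}) and $\deg x_1>0$, the
spaces $B_{a,2}$ and $B_{i,j}$ with $2i>aj$ have positive degree. Thus
(\ref{ea}) shows that $E_a\subset N(J')$. This contradicts Proposition
\ref{tame}(iii). \qed

\section{Structure of Noetherian pointed Hopf algebras}

Let $H$, $G$, $R$ and $V$ be as in Sect.~2. For $q\in k^\times$, let
$V^{[q]}$ be the generalized eigenspace of $\theta$. It is a Yetter--Drinfeld
submodule of $V$. Let $\Vg$ be the sum of the $V^{[q]}$ over all $q$ which are
not roots of unity. We now apply the preceding sections to prove the main
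theorem.

\begin{thm}\label{main}
Let $H$ be a Noetherian pointed Hopf algebra.
\begin{enumerate}
\item The antipode of $H$ is locally finite.
\item The module $\Vg$ is finite-dimensional and of finite Cartan type.
\item If $H$ is generic, then $V=\Vg$ and $R=\NB(V)$.
\end{enumerate}
\end{thm}

The proof requires three lemmas, in which $H$ is Noetherian and pointed.

\begin{lem}\label{lem1}
The operator $\theta$ on $V$ and the operator $S^2$ on $H$ are locally finite.
\end{lem}

\pf Suppose that $\theta$ is not locally finite. Then some $w\in V_g$
generates a free $k[t^{\pm1}]$-module, where $t$ acts by $g$. Lift $w$ to
$a\in P_g(H)$ and let $W\cong k[t^{\pm1}]$ be the span of the elements
$g^nag^{-n}$, $n\in\ZZ$.

On $W^{\ot n}=k[t_1^{\pm1},\dots,t_n^{\pm1}]$ the operator
$g^n-\theta^{\ot n}$ is the multiplication by
$(t_1\cdots t_n)^n-t_1\cdots t_n$. This is injective for $n\geq2$. By Lemmas
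\ref{twist} and \ref{embed}, $T(W)$ is Noetherian, which is absurd.

The Hopf algebra automorphism $S^{-2}$ of $\gr H$ fixes $G$ and acts on $V$ by
$\theta$. So it preserves $R(n)$, and it corresponds to $\theta^{\ot n}$ under
(\ref{emb}). Hence it is locally finite on each $H_n/H_{n-1}$, and therefore
on $H$. \qed

Let $H=\bigoplus_qH^{[q]}$ be the generalized eigenspace decomposition for
$S^{-2}$, and let $\Lambda\subset k^\times$ be the group generated by the
eigenvalues. Since $S^{-2}$ is a Hopf algebra automorphism, this is a
$\Lambda$-grading of the Hopf algebra $H$, with $G\subset H^{[1]}$. By
Proposition \ref{known}(ii), $\Lambda$ is finitely generated.

Every homomorphism $\vp:\Lambda\to\ZZ$ makes $H$ a graded pointed Hopf algebra
by
$$
H^m=\bigoplus_{\vp(q)=m}H^{[q]} .
$$
By Proposition \ref{tame},
\begin{equation}
\gr H\hbox{ is tame for every }\vp.
\label{grtame}
\end{equation}
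If $q\in\Lambda$ is not a root of unity, there is a $\vp$ with $\vp(q)>0$. For
such a $\vp$ we have
\begin{equation}
V^{[q]}\subset N(\gr H)^{\vp(q)},
\label{vq}
\end{equation}
and so $\dim V^{[q]}<\infty$.

\begin{lem}\label{lem2}
If $q$ is not a root of unity, then $\dim(V^{[q]}\cap V_g)\leq1$ for all $g$.
The module $\Vg$ is of generic Cartan type with respect to a basis adapted to
these lines.
\end{lem}

\pf Let $q,q'$ be eigenvalues of $\theta$ which are not roots of unity, and
let $X\subset G$ be the support of $V^{[q]}+V^{[q']}$. It is finite and stable
under conjugation. So the center of $\Gamma=\langle X\rangle$ has finite
index. By Schur's theorem the commutator subgroup $\Gamma'$ is finite.

Take $g$ with $V^{[q]}\cap V_g\neq0$, and set
$W=k\Gamma\cdot(V^{[q]}\cap V_g)$. Let $\gamma$ be a product of $n$
$\Gamma$-conjugates of $g$. Then $\gamma\equiv g^n$ modulo $\Gamma'$. If
$\gamma^l$ and $g^l$ are central, the element $\gamma^lg^{-nl}$ is central and
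has finite order. Hence there is an $M>0$ such that $g^M$ is central and
$\gamma^M=g^{nM}$.

Since $g^M$ is central, its only eigenvalue on $W$ is $q^M$. So the only
eigenvalue of $\gamma^M$ on $W^{\ot n}$ is $q^{n^2M}$, while the only
eigenvalue of $(\theta^{\ot n})^M$ is $q^{nM}$. The operators $\gamma$ and
$\theta^{\ot n}$ commute. Therefore $\gamma-\theta^{\ot n}$ is invertible for
$n\geq2$, and $\NB(W)=T(W)$ by Lemma \ref{twist}. By (\ref{grtame}),
(\ref{vq}) and Proposition \ref{tame}(iii), we get $\dim W=1$.

Thus $V^{[q]}\cap V_g$ is a line stable under $\Gamma$, and $g$ is central in
$\Gamma$. As $q$ and $q'$ are arbitrary, these lines give a basis
$x_i\in V_{g_i}$ $(i\in I)$ of $\Vg$ such that the $g_i$ commute and
$g_i\cdot x_j=q_{ij}x_j$. Finally, (\ref{cartan}) follows from Theorem
\ref{rank2}, applied to $x_i,x_j\in\gr H$ and to a $\vp$ with
$\vp(q_{ii})>0$. \qed

For $\beta=(\beta_j)\in\bigoplus_{j\in I}\ZZ_{\geq0}$ we set
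$$
|\beta|=\sum_j\beta_j,\qquad g_\beta=\prod_jg_j^{\beta_j},\qquad
\langle i,\beta\rangle=\sum_ja_{ij}\beta_j .
$$
The element $g_i$ acts on monomials of degree $\beta$ by
$\prod_jq_{ij}^{\beta_j}$, and $g_\beta$ acts on $x_i$ by
$\prod_jq_{ji}^{\beta_j}$. The product of these two scalars is
\begin{equation}
\prod_j(q_{ij}q_{ji})^{\beta_j}=q_{ii}^{\langle i,\beta\rangle}.
\label{mono}
\end{equation}

\begin{lem}\label{lem3}
Let $\vp:\Lambda\to\ZZ$ be a homomorphism and
$I_\vp=\{i\in I\mid\vp(q_{ii})>0\}$. Then $I_\vp$ is finite, and
$(a_{ij})_{i,j\in I_\vp}$ is of finite type.
\end{lem}

\pf For $q\neq1$ the map $P_g(H)\cap H^{[q]}\to V_g\cap V^{[q]}$ is bijective,
because $1-g\in H^{[1]}$. These bijections commute with conjugation by $G$. So
the span $W$ of the $x_i$, $i\in I_\vp$, lifts to $H$. With
$\Gamma=\langle g_i\mid i\in I_\vp\rangle$ we obtain a Hopf algebra map
$f:T(W)\#k\Gamma\to H$. Let us show that
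\begin{equation}
f(\II(W))=0.
\label{kill}
\end{equation}

Otherwise take $r\in\II(W)$, homogeneous of degree $\beta$, with $f(r)\neq0$
and $|\beta|$ minimal. Here $|\beta|\geq2$. Since $\II(W)$ is a coideal, the
minimality gives $f(r)\in P_{g_\beta}(H)$. Moreover $f(r)\in H^{[q]}$, where
$q=\prod_jq_{jj}^{\beta_j}$ and $\vp(q)>0$. By Lemma \ref{lem2}, $f(r)$ is a
multiple of the lift of some $x_l$, and
$$
g_l=g_\beta,\qquad q_{ll}=q,\qquad
q_{il}=\prod_jq_{ij}^{\beta_j}\quad(i\in I_\vp).
$$
By (\ref{mono}) we get $a_{il}=\langle i,\beta\rangle$ for $i\in I_\vp$.

If $\beta_i>0$, then $\vp(q_{ii})<\vp(q_{ll})$. So $i\neq l$ and
$\langle i,\beta\rangle\leq0$. On the other hand,
$q_{ll}=\prod_iq_{il}^{\beta_i}$, and hence
$q_{ll}^2=\prod_iq_{ii}^{\beta_i\langle i,\beta\rangle}$. This gives
$\vp(q_{ll})\leq0$, a contradiction. We have proved (\ref{kill}).

By Lemma \ref{embed}, $\NB(W)$ is Noetherian. So $\dim W<\infty$, and
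Proposition \ref{nichols}(i), (ii) applies. \qed

\noindent{\sl Proof of Theorem \ref{main}.}\
Statement (i) follows from Lemma \ref{lem1}.

If $a_{ij}<0$, the equality $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$ shows that
$\vp(q_{ii})$ and $\vp(q_{jj})$ have the same sign. So each $I_\vp$ is a union
of connected components of the Dynkin diagram. If $\vp_1,\dots,\vp_s$ is a
basis of ${\rm Hom}(\Lambda,\ZZ)$, the sets $I_{\pm\vp_1},\dots,I_{\pm\vp_s}$
cover $I$. Hence (ii) follows from Lemma \ref{lem3}.

Let us prove (iii). We have $V=\Vg$ by Lemma \ref{lem1}. Suppose that
$R\neq\NB(V)$, and let $n\geq2$ be minimal with $R(n)\not\subset\NB(V)$. Let
$\Gamma$ be the abelian group generated by the $g_i$, $i\in I$.

By (\ref{emb}), $R(n)$ is spanned by elements which are homogeneous for the
$G$-grading and are eigenvectors for $\Gamma$ and $S^2$. Choose such an
element $z\notin\NB(V)$. Let $\beta\neq0$ be the degree of a monomial
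occurring in the image of $z$ in $V^{\ot n}$. Then
$g_izg_i^{-1}=\bigl(\prod_jq_{ij}^{\beta_j}\bigr)z$. By the minimality of $n$,
we have in $\gr H$
\begin{equation}
\Delta(z)-z\ot1-g_\beta\ot z\in\sum_{0<a<n}V^ak\Gamma\ot V^{n-a},
\label{dz}
\end{equation}
where $V^a$ denotes the span of the products of $a$ elements of $V$.

So $\Gamma$, $V$ and $z$ generate a Hopf subalgebra $J$ of $\gr H$. It is
graded and tame for every $\vp$, by (\ref{grtame}). Give weight $0$ to the
elements of $\Gamma$, weight $1$ to the $x_i$ and weight $n+1$ to $z$. Let
$F_a$ be the span of the products of total weight at most $a$. By (\ref{dz}),
$F$ is an admissible filtration. Hence $\gr_FJ$ is tame for every $\vp$.

Since $F_n\subset\NB(V)\#k\Gamma$, the class $\bar z\in F_{n+1}/F_n$ is
non-zero. By (\ref{dz}) it lies in $P_{g_\beta}(\gr_FJ)$. For $i\in I$, choose
$\vp$ with $\vp(q_{ii})>0$, and apply Theorem \ref{rank2} to the class of
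$x_i$ and to $\bar z$. By (\ref{mono}) we obtain
$$
\langle i,\beta\rangle\leq0\qquad(i\in I).
$$
By (ii) there are $d_i>0$ such that $(d_ia_{ij})$ is symmetric and positive
definite. Then
$$
0<\sum_{i,j}\beta_id_ia_{ij}\beta_j=\sum_id_i\beta_i\langle i,\beta\rangle
\leq0,
$$
a contradiction. Therefore $R=\NB(V)$. \qed

\begin{cor}\label{cor}
For a generic pointed Hopf algebra $H$ the following are equivalent.
\begin{enumerate}
\item $H$ is Noetherian.
\item $\gr H$ is Noetherian.
\item $kG$ is Noetherian, $V$ is of finite Cartan type, and $R=\NB(V)$.
\end{enumerate}
In this case $\GK H=\GK kG+|\Delta_+|$. In particular, $\GK H<\infty$ if and
only if $G$ is nilpotent-by-finite.
\end{cor}

\pf The implication (ii)$\Rightarrow$(i) holds for any filtered algebra, and
(i)$\Rightarrow$(iii) follows from Theorem \ref{main} and Proposition
\ref{known}(i).

Assume (iii). The pairs $(g_i,q_{ii})$ are distinct, since otherwise
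$a_{ij}=2$ for some $i\neq j$. So $G$ permutes the lines $kx_i$, and a
subgroup $G_1$ of finite index acts diagonally on $V$. The algebra $kG_1$ is
Noetherian. The generators in Proposition \ref{nichols}(iii) are eigenvectors
for $G_1$, so $\NB(V)\#kG_1$ is an iterated Ore extension of $kG_1$, and is
Noetherian. Since $\gr H$ is a finitely generated module over it, we get (ii).

The formula for $\GK H$ follows from Propositions \ref{known}(iv) and
\ref{nichols}(ii). The group $G$ is finitely generated, because $kG$ is
Noetherian. The last assertion now follows from Gromov's theorem \cite{Gr}
and the polynomial growth of finitely generated nilpotent-by-finite groups.
\qed

\end{document}
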